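\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lm}{\Lambda}
\newcommand{\Gm}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dex}{\partial_{\rm ex}}

\title{A short proof of the spectral gap bound for the 2-D stochastic
Ising model with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Alexander and Yoshida on the stochastic
Ising model in an $l\times l$ box. If the boundary spins have average at most
$\delta<1$ in absolute value over every interval of length $l$, then at low
temperature the spectral gap is exponentially small in $l$. The proof flips a
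single droplet, whose energy is estimated by counting rows and columns. It
gives explicit constants: the gap is at most $B(\beta)e^{-\beta(1-\delta)l}$
once the inverse temperature $\beta$ is at least $20/(1-\delta)$.
\end{abstract}

\section{Introduction}

\subsection{General background and heuristics}

Let the low-temperature Ising model in an $l\times l$ box evolve by single spin
flips, with the spins outside the box frozen at values $\w_y$. The spectral gap
is the exponential rate at which this dynamics approaches equilibrium in $L^2$;
precise definitions are in Section~\ref{S:def}. Its order of magnitude depends
strongly on $\w$. For the free boundary condition $\w\equiv0$ it is
exponentially small in $l$, as shown by Thomas \cite{Tho89} at low temperature
and by Cesi, Guadagni, Martinelli and Schonmann \cite{CGMS96} at all
subcritical temperatures. For $\w\equiv+1$ it is much larger. Martinelli
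\cite{Mar94} obtained a subexponential lower bound, and a recent preprint of
Ganguly and Gheissari \cite{GG26} gives a polynomial one. No boundary condition
makes the decay faster than exponential in $l$ \cite{Sch94}.

Between these extremes lie the mixed boundary conditions. Higuchi and Yoshida
\cite{HY97} proved exponential decay at low temperature when the sum of $\w$
over every boundary interval is at most $\delta l/2$ in absolute value, with
$\delta<1$. Alexander \cite{Al01} treated plus boundary conditions that are
altered near the corners. Alexander and Yoshida \cite{AY01} then showed that it
suffices to bound the sum by $\delta l$ on intervals of length $l$. This is the
theorem that we reprove.

To show that the gap is small one exhibits a trap, an event that the dynamics
rarely leaves. The trap in \cite{AY01} is the presence of a long contour that
touches the boundary and has the sign favored at the center of the box. That
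proof first strengthens the hypothesis twice, and uses one Peierls argument to
show that the trap has probability bounded below. For a second Peierls argument
it follows the families of contours that a flip of either sign can split or
merge, and estimates their energy in six cases.

We use instead the event that plus spins cross the box both horizontally and
vertically. This event and its minus counterpart are disjoint, so one of them
has probability at most $1/2$, and nothing more needs to be known about the
equilibrium state. When a flip at a site $x$ destroys the last plus cross, it
creates a minus droplet that spans the box and is pinched at $x$. We erase this
one droplet. Because of the pinch, only the row and the column through $x$ can
lie wholly in the droplet. In every other row or column, whatever the droplet
gains from the boundary is paid for by a broken bond inside the box. The pinch
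also forces the droplet to pay for essentially a whole boundary interval of
length $l$, which leaves a net cost of about $(1-\delta)l$ broken bonds.

The two cross events come from Randall's proof of slow mixing under the free
boundary condition \cite{Ra06}; see also \cite[Chapter 15]{LPW}. Gillman and
Randall \cite{GR26} use related ideas for boundary conditions with four
alternating arcs, and Gheissari and Lubetzky \cite{GL18} use pivotal edges for
crossing events to obtain bottlenecks in Potts models. Randall's argument rests
on the fact that any interface across the box is costly. This fails for mixed
boundary conditions. If $\w=\delta$ on the left half of the boundary and
$\w=-\delta$ on the right half, with $\delta>1/2$, a vertical interface has
lower energy than either constant configuration. What we add is the reduction
to one pinched droplet, together with Lemma~\ref{L:energy}, which bounds its
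energy. Two devices are adapted from \cite[Section 3.1]{AY01}: offsetting
boundary bonds against interior bonds, and controlling very long contours by
the crude bound (\ref{crude}). No result of \cite{AY01} is used.

\subsection{Basic definitions}\label{S:def}

{\it The lattice.} A {\it bond} is a pair of sites of $\Z^2$ at
$\ell_1$-distance $1$. Paths are self-avoiding. The words {\it path},
{\it connected} and {\it component} refer to steps along bonds. With the prefix
$*$ they refer to steps of $\ell_\infty$-length $1$, so that diagonal steps are
allowed too. We place the box at
\[
  \Lm=\Lm(l)=\{1,\dots,l\}^2 .
\]
Its {\it sides} are its top and bottom rows and its leftmost and rightmost
columns. The exterior boundary $\dex\Lm$ consists of the $4l$ sites outside
$\Lm$ that are joined to $\Lm$ by a bond. These sites form a cycle under
$*$-adjacency. An {\it interval} is an arc of this cycle, which may turn a
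corner, and its {\it length} is its number of sites.

\medskip
{\it The configurations and the Gibbs state.} A boundary condition is a
function $\w:\dex\Lm\to[-1,1]$. For $\s\in\{-1,+1\}^\Lm$ put
\[
  H(\s)=-\sum_{\{u,v\}\subset\Lm}\s_u\s_v
        -\sum_{\{u,y\}:\,u\in\Lm,\ y\notin\Lm}\s_u\w_y ,
  \qquad \mu(\s)=Z^{-1}e^{-\beta H(\s)} ,
\]
where both sums run over bonds and $Z$ makes $\mu$ a probability measure. For
$D\subset\Lm$, let $T_D\s$ be $\s$ with the spins in $D$ reversed, and write
$\s^x=T_{\{x\}}\s$.

\medskip
{\it The dynamics.} In the configuration $\s$ the spin at $x$ flips at rate
$q(x,\s)$. The rates may depend on $l$, $\w$ and $\beta$, and we assume only
that
\begin{equation}\label{rates}
  0<q(x,\s)\le\bar q(\beta),\qquad \mu(\s)q(x,\s)=\mu(\s^x)q(x,\s^x).
\end{equation}
The spectral gap is
\[
  \gap(\Lm,\w,\beta)=\inf_{f\ \text{nonconstant}}
  \frac{\frac12\sum_{x,\s}\mu(\s)q(x,\s)\,(f(\s^x)-f(\s))^2}
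       {\operatorname{Var}_\mu(f)} .
\]
Take for $f$ the indicator of an event $\Gm$ with $0<\mu(\Gm)\le1/2$. Its
variance is at least $\mu(\Gm)/2$. By (\ref{rates}), flips into and out of
$\Gm$ contribute equally to the numerator. Hence
\begin{equation}\label{bottleneck}
  \gap(\Lm,\w,\beta)\le\frac{2\bar q(\beta)}{\mu(\Gm)}
  \sum_{x\in\Lm}\ \sum_{\s\notin\Gm:\ \s^x\in\Gm}\mu(\s).
\end{equation}

\subsection{Statement of the main result}

The following is \cite[Theorem 1.1]{AY01}, with explicit constants.

\begin{theorem}\label{T:main}
Let $0<\delta<1$ and $l\ge1$. Suppose that the rates satisfy (\ref{rates}) and
that the boundary condition satisfies
\begin{equation}\label{mixed}
  \Bigl|\sum_{y\in I}\w_y\Bigr|\le\delta l
  \quad\text{for every interval $I\subset\dex\Lm(l)$ of length $l$.}
\end{equation}
Then for all $\beta\ge1$,
\begin{equation}\label{main}
  \gap(\Lm(l),\w,\beta)\le
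  \bar q(\beta)\,e^{12\beta}\exp\bigl(20l-2\beta(1-\delta)l\bigr).
\end{equation}
In particular, for $\beta\ge\beta_0(\delta)=20/(1-\delta)$,
\[
  \gap(\Lm(l),\w,\beta)\le B\exp(-\beta l/C),
  \qquad B=\bar q(\beta)e^{12\beta},\quad C=\frac1{1-\delta}.
\]
\end{theorem}

We have not tried to optimize the numbers $12$ and $20$.

\section{Preliminaries for the proof of Theorem \ref{T:main}}

\subsection{Crossings and contours}

A {\it $*$-crossing} is a $*$-path in $\Lm$ that joins two opposite sides. A
{\it cross} is the union of two paths in $\Lm$, one from left to right and one
from top to bottom. We use the classical duality of planar site percolation
(see \cite[Chapter 5]{BR06}): a set $S\subset\Lm$ contains a path from left to
right if and only if $\Lm\setminus S$ contains no $*$-path from top to bottom.
Applied in both directions, it says that
\begin{equation}\label{duality}
  S\text{ contains a cross}\iff
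  \Lm\setminus S\text{ contains no $*$-crossing}.
\end{equation}

For finite $D\subset\Z^2$, let $\partial D$ be the set of bonds with exactly
one endpoint in $D$. The dual bonds that bisect them form the {\it contour} of
$D$. A {\it droplet} is a $*$-connected set $D\subset\Lm$ such that
$\Z^2\setminus D$ is connected. The usual Peierls count gives
\begin{equation}\label{count}
  \#\{\text{droplets $D$ that meet a side and have }|\partial D|=n\}
  \le4l\cdot3^{n-1}.
\end{equation}
Indeed, the contour determines $D$. It is connected\footnote{We recall the
reason. Suppose that the contour splits into two nonempty parts with no common
dual site. Each part has even degrees, so the parts are the contours of finite
sets $D_1,D_2$, and $D=D_1\triangle D_2$. The infinite connected set
$\Z^2\setminus D$ contains no bond of $\partial D_i$, so it misses $D_i$. Thus
$D$ is the disjoint union of $D_1$ and $D_2$. As $D$ is $*$-connected, the unit
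squares centered at some $u\in D_1$ and $v\in D_2$ share a corner. That corner
lies on both parts, a contradiction.}
and has even degrees, so it can be traced by a closed walk that uses each of
its dual bonds once. We may start the walk across one of the $4l$ bonds leaving
$\Lm$, in a prescribed direction, and each later step has at most three
choices.

Give the {\it weight} $1$ to each bond inside $\Lm$, and the weight $\w_y$ to
the bond that joins $\Lm$ to $y\in\dex\Lm$. The {\it energy} $E(D)$ of a set
$D\subset\Lm$ is the total weight of $\partial D$. All weights lie in $[-1,1]$
and at most $4l$ of them differ from $1$, so
\begin{equation}\label{crude}
  E(D)\ge|\partial D|-8l .
\end{equation}

\subsection{Outline of the proof of Theorem \ref{T:main}}

Define
\[
  \Gm_\pm=\{\s:\ \s\equiv\pm1\text{ on some cross}\},
  \qquad m=(1-\delta)l-6 .
\]

\begin{lemma}\label{L:trap}
Assume (\ref{mixed}) and let $\beta\ge1$. For both $\Gm=\Gm_+$ and $\Gm=\Gm_-$,
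\[
  \sum_{x\in\Lm}\ \sum_{\s\notin\Gm:\ \s^x\in\Gm}\mu(\s)
  \le\tfrac12\,\mu(\Gm)\,e^{20l-2\beta m}.
\]
\end{lemma}

The events $\Gm_+$ and $\Gm_-$ are nonempty, and they are disjoint by
(\ref{duality}). One of them therefore has probability in $(0,1/2]$. For that
event, (\ref{bottleneck}) and Lemma~\ref{L:trap} give
$\gap(\Lm,\w,\beta)\le\bar q(\beta)e^{20l-2\beta m}$, which is (\ref{main}).
This proves Theorem~\ref{T:main}. \qed

\section{Proof of Lemma \ref{L:trap}}

\subsection{Energy estimate for pinched sets}

\begin{lemma}\label{L:energy}
Assume (\ref{mixed}), and let $x\in D\subset\Lm$. If $D$ contains a
$*$-crossing and $D\setminus\{x\}$ does not, then $E(D)\ge m$.
\end{lemma}

\begin{proof}
Put $K=D\setminus\{x\}$. The sets $\partial D$ and $\partial K$ differ only in
the four bonds at $x$, so $E(D)\ge E(K)-4$. We show that
$E(K)\ge(1-\delta)l-2$.

In each row and each column of $\Lm$, split $K$ into maximal runs of
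consecutive sites. The {\it cost} of a run is the total weight of the two bonds
that extend it along its row or column. Then $E(K)$ is the sum of the costs of
all the runs. No run joins opposite sides, so at least one of its two bonds has
weight $1$, and its cost is nonnegative.

Each $y\in\dex\Lm$ stands at one end of a row or column, which we call its
{\it line}. Say that $y$ is {\it charged} if its line meets a $*$-component of
$K$ that avoids the side opposite to $y$. The line then has a run whose bond
pointing away from $y$ has weight $1$, and whose bond pointing towards $y$ has
weight $1$ or $\w_y$. This run costs at least $1+\w_y$. We claim that
\begin{equation}\label{claim}
  \text{some interval $I$ of length $l$ has at most one uncharged site.}
\end{equation}
The sites of $I$ have distinct lines, and $1+\w_y\le2$. So (\ref{claim}) and
(\ref{mixed}) give the required bound
\[
  E(K)\ge\sum_{y\in I}(1+\w_y)-2\ge(1-\delta)l-2 .
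\]

To prove (\ref{claim}) we may assume, by rotating the box, that $D$ contains a
$*$-crossing from left to right. It passes through $x=(a,b)$. Let $L$ and $R$
be the $*$-components of $K$ that contain its parts before and after $x$, taken
to be empty if the corresponding part is empty. Neither $L$ nor $R$ meets two
opposite sides.

{\it Case 1: $L\cup R$ avoids the top side or avoids the bottom side.} Say it
avoids the bottom. Every column other than that of $x$ meets $L\cup R$. Hence
all but at most one of the $l$ sites above the top side are charged.

{\it Case 2: $L\cup R$ meets both the top and the bottom side.} After a
reflection, $L$ meets the top and $R$ meets the bottom. The $*$-connected set
$L\cup\{x\}$ reaches the left and top sides, so $L$ meets the columns
$1,\dots,a-1$ and the rows $b+1,\dots,l$. Since $L$ avoids the bottom and right
sides, the sites of $\dex\Lm$ above these columns and to the left of these rows
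are charged. They form an interval of length $(a-1)+(l-b)$ at the upper left
corner. In the same way, $R$ gives a charged interval of length $(l-a)+(b-1)$
at the lower right corner. The two lengths add up to $2l-2$, so one of them is
at least $l-1$.

In both cases (\ref{claim}) holds.
\end{proof}

\subsection{The Peierls argument}

Changing the signs of both $\s$ and $\w$ preserves $H$ and (\ref{mixed}), so it
suffices to prove Lemma~\ref{L:trap} for $\Gm=\Gm_+$. Let $\mathcal D$ be the
family of droplets $D$ that meet a side and have $E(D)\ge m$.

\medskip
{\it Step 1.} Let $\s\notin\Gm_+$ and $\s^x\in\Gm_+$. We find
$D\in\mathcal D$ such that
\begin{equation}\label{flip}
  T_D\s\in\Gm_+\qquad\text{and}\qquad
  \mu(\s)=e^{-2\beta E(D)}\mu(T_D\s).
\end{equation}

Let $X$ be a cross on which $\s^x\equiv+1$. By (\ref{duality}), some
$*$-component $M$ of $\{u\in\Lm:\s_u=-1\}$ contains a $*$-crossing, and this
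$*$-crossing meets $X$. Since $\s\equiv+1$ on $X\setminus\{x\}$, we have
$M\cap X=\{x\}$.

Let $D$ be $M$ with its holes filled, that is, the complement of the infinite
component of $\Z^2\setminus M$. Then $D$ is a droplet. Each site of
$X\setminus\{x\}$ lies on a path in $X$ with both ends on the sides, and can
follow that path to one of its ends without passing through $x$, hence without
meeting $M$. Such a site is not in a hole, so
\[
  D\cap X=\{x\}.
\]
This has two consequences. First, $T_D\s\equiv+1$ on $X$, so $T_D\s\in\Gm_+$.
Second, $D\setminus\{x\}$ contains no $*$-crossing, by (\ref{duality}) with
$S=X$. As $D$ does contain one, Lemma~\ref{L:energy} shows that
$D\in\mathcal D$.

Finally, let $\{u,v\}\in\partial D$ with $u\in D$. A site in a hole has no
neighbor outside $D$, so $u\in M$ and $\s_u=-1$. If $v\in\Lm$ then $\s_v=+1$,
because $v$ is adjacent to $M$ and not in $M$. Reversing the spins in $D$
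therefore lowers the term of $H$ belonging to this bond by twice its weight,
whether or not $v\in\Lm$. The terms of bonds outside $\partial D$ are
unchanged. Thus $H(\s)-H(T_D\s)=2E(D)$, and (\ref{flip}) follows.

\medskip
{\it Step 2.} There are $l^2$ choices of $x$, and each map $T_D$ is injective.
So Step~1 gives
\begin{equation}\label{sum}
  \sum_{x\in\Lm}\ \sum_{\s\notin\Gm_+:\ \s^x\in\Gm_+}\mu(\s)
  \le l^2\,\mu(\Gm_+)\sum_{D\in\mathcal D}e^{-2\beta E(D)} .
\end{equation}
For $D\in\mathcal D$ and $\beta\ge1$, the bound (\ref{crude}) and the
inequality $m\le l$ yield
\[
  \beta E(D)\ge(\beta-1)m+|\partial D|-8l\ge\beta m+|\partial D|-9l .
\]
Using (\ref{count}) and $3e^{-2}<1/2$, we obtain
\[
  \sum_{D\in\mathcal D}e^{-2\beta E(D)}
  \le e^{18l-2\beta m}\cdot4l\sum_{n\ge4}3^{n-1}e^{-2n}
  \le\frac l6\,e^{18l-2\beta m}.
\]
Since $l^3\le e^{2l}$, substituting this in (\ref{sum}) proves
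Lemma~\ref{L:trap}. \qed

\begin{thebibliography}{CGMS96}
\footnotesize

\bibitem[Al01]{Al01} K.~S. Alexander, The spectral gap of the 2-D stochastic
Ising model with nearly single-spin boundary conditions,
{\it J. Stat. Phys.} {\bf 104} (2001); arXiv:math/0008216.

\bibitem[AY01]{AY01} K.~S. Alexander and N. Yoshida, The spectral gap of the
2-D stochastic Ising model with mixed boundary conditions,
{\it J. Stat. Phys.} {\bf 104} (2001); arXiv:math/0008201. Our references
follow the numbering of the arXiv version.

\bibitem[BR06]{BR06} B. Bollob\'as and O. Riordan, {\it Percolation},
Cambridge University Press, 2006.

\bibitem[CGMS96]{CGMS96} F. Cesi, G. Guadagni, F. Martinelli and
R.~H. Schonmann, On the two-dimensional stochastic Ising model in the phase
coexistence region near the critical point,
{\it J. Stat. Phys.} {\bf 85} (1996), 55--102.

\bibitem[GG26]{GG26} S. Ganguly and R. Gheissari, Polynomial mixing for 2D
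Ising with plus boundary conditions, arXiv:2611.31180.

\bibitem[GL18]{GL18} R. Gheissari and E. Lubetzky, Mixing times of critical
two-dimensional Potts models, {\it Comm. Pure Appl. Math.} {\bf 71} (2018);
arXiv:1607.02182.

\bibitem[GR26]{GR26} D. Gillman and D. Randall, Slow convergence of Ising and
spin glass models with well-separated frustrated vertices, arXiv:2605.25323
(conference version 2018).

\bibitem[HY97]{HY97} Y. Higuchi and N. Yoshida, Slow relaxation of 2-D
stochastic Ising models with random and non-random boundary conditions, in
{\it New Trends in Stochastic Analysis (Charingworth, 1994)}, World Scientific,
1997, 153--167.

\bibitem[LPW09]{LPW} D.~A. Levin, Y. Peres and E.~L. Wilmer,
{\it Markov Chains and Mixing Times}, American Mathematical Society, 2009.

\bibitem[Mar94]{Mar94} F. Martinelli, On the two-dimensional dynamical Ising
model in the phase coexistence region,
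{\it J. Stat. Phys.} {\bf 76} (1994), 1179--1246.

\bibitem[Ra06]{Ra06} D. Randall, Slow mixing of Glauber dynamics via
topological obstructions, in {\it Proc. 17th ACM--SIAM Symposium on Discrete
Algorithms}, 2006, 870--879.

\bibitem[Sch94]{Sch94} R.~H. Schonmann, Slow droplet-driven relaxation of
stochastic Ising models in the vicinity of the phase coexistence region,
{\it Comm. Math. Phys.} {\bf 161} (1994), 1--49.

\bibitem[Tho89]{Tho89} L.~E. Thomas, Bound on the mass gap for finite volume
stochastic Ising models at low temperature,
{\it Comm. Math. Phys.} {\bf 126} (1989), 1--11.

\end{thebibliography}
\end{document}
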